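\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Strong-to-weak symmetry breaking at a finite time\\[2mm] in the multispecies stirring process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the stirring process with $N$ colours on the $d$-dimensional torus, started from a periodic configuration. For $N=2$ this is the symmetric exclusion process. We prove that for $d\ge3$ the fidelity correlator acquires long-range order at a critical time which is positive and finite in the thermodynamic limit. This establishes the strong-to-weak symmetry breaking transition predicted for conservative dynamics. At large times, exchanging the contents of two sites changes the law by little in total variation, however far apart the sites are. For $d\le2$ there is no long-range order at any time. As a consequence, the process on $\Z^d$ is number rigid at all times if and only if $d\le2$. The proof uses duality, applied to a nonlinear functional of the law, and local maps that resemble the ladder operators of the $gl(N)$ symmetry.
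\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivations.}
Start a conservative lattice gas from a known configuration and observe all its sites at time $t$. If $t$ is small, every excess of particles is balanced by a nearby deficit. An observer would therefore notice that one particle has been carried across the system. In equilibrium such a move cannot be noticed. Equilibrium on a torus of side $L$ takes a time of order $L^2\log L$ \cite{HKS,Chen}. The question studied here is whether the move already becomes invisible at a time that does not depend on $L$.

This is the question of \emph{strong-to-weak spontaneous symmetry breaking} \cite{LJX,Lessa}, whose order parameter is the fidelity correlator of \cite{Lessa}. The broken phase has been proposed as the origin of hydrodynamic behaviour \cite{HQZL}. For charge-conserving dynamics, field theory and simulations \cite{Hauser} indicate no transition for $d=1$ and a transition of Kosterlitz--Thouless type at a finite time for $d=2$. For $d\ge3$ the same picture predicts true long-range order after a finite time. To our knowledge this has not been proved for the exclusion process or for another interacting lattice gas.

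The closest rigorous result concerns independent particles. Peres and Sly \cite{PS} showed that $\Z^d$ with independent Gaussian displacements, $d\ge3$, loses number rigidity when the variance is large. For $d\le2$ it remains rigid \cite{HS}. Their proof shifts the particles along a random path and uses the product form of the likelihood. Under exclusion the displacements are dependent, the occupations are bounded, and the likelihood is not explicit. Theorems on local equilibrium do not help directly, because they concern marginals on small windows, while our observer sees every site.

\paragraph{The model.}
We work with the multispecies stirring process with one particle or hole per site. Casini, Frassek and Giardin\`a \cite{CFG}, following \cite{SS,GKRV}, obtain its duality from the ladder operators of $gl(N)$, which commute with the bulk dynamics. They use it to compute the steady state of the open chain from finitely many dual particles. We use the bulk form of this duality, and local maps that resemble the ladder operators. The fidelity correlator is not a linear observable, but it satisfies an \emph{inequality} with respect to two dual particles. A ladder map in a window does not commute with the dynamics, but a pair of opposite ones turns out to be an approximate symmetry of the law. Such pairs can be composed along a path, and all the intermediate windows then cancel exactly.

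\paragraph{Organization of the paper and main results.}
Section~\ref{s:model} defines the process and the order parameter. In Section~\ref{s:dual} we prove the duality inequality, which gives a well-defined critical time (Theorem~\ref{t:dual}). We also show that there is no order at short times or for $d\le2$ (Theorem~\ref{t:none}). Section~\ref{s:order} contains the main result, long-range order for $d\ge3$ (Theorem~\ref{t:main}). Section~\ref{s:ext} treats number rigidity on $\Z^d$ and lists what remains open. In particular, we do not prove the algebraic lower bound predicted for $d=2$. Two auxiliary lemmas are proved in the appendices.

\section{The stirring process on the torus}\label{s:model}

\subsection{Informal description of the process}
Each site of $\TT=(\Z/L\Z)^d$ carries a colour in $\{1,\dots,N\}$, $N\ge2$. The colour $N$ may be read as a hole. Each nearest-neighbour edge has an independent Poisson clock of rate one. When it rings, the contents of its endpoints are exchanged. The trajectory followed by the content of a site is called a \emph{line}.

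The initial configuration $\eta_0$ is deterministic and has period $p$ in each direction, and $L$ is a multiple of $p$. Colour $A$ has density $\rho_A>0$. An example is the checkerboard configuration for $N=2$. Constants $c,C$ depend only on $d$, $N$ and $\eta_0$.

\subsection{The process generator}
Let $\eta^{xy}$ be the configuration $\eta$ with the contents of $x$ and $y$ exchanged. The generator is
\begin{equation}
\mathcal Lf(\eta)=\sum_{\{x,y\}\text{ edge}}\big[f(\eta^{xy})-f(\eta)\big].
\end{equation}
We write $\mu_t$ for the law of $\eta_t$, and $\pi$ for the product measure with marginals $\rho$.

A \emph{chain} is a self-avoiding path whose edges ring at increasing times. A line that travels a distance $n$ contains a chain of $n$ edges. Counting paths gives
\begin{equation}\label{cone}
\PP\big(\text{a chain of $n$ edges starts at $x$ during }[0,T]\big)\le\frac{(2dT)^n}{n!}\le2^{-n}\qquad\text{if }n\ge4deT,
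\end{equation}
and the same bound holds for chains ending at $x$.

\subsection{Lie algebraic description and dual particles}
Let $e^x_{AB}$ be the matrix unit that turns colour $B$ into $A$ at site $x$. The exchange at $\{x,y\}$ is $\sum_{A,B}e^x_{AB}e^y_{BA}$. It commutes with the generators $E_{AB}=\sum_xe^x_{AB}$ of $gl(N)$. The duality function of \cite{CFG} is built from $\exp(\sum_{a<N}E_{aN})$. In the bulk, the duality says that the colours at $k$ sites are found by following $k$ dual particles, which themselves perform the stirring dynamics. We use it in the pathwise form
\begin{equation}\label{pathdual}
\eta_{t+s}=\eta_t\circ\sigma_s .
\end{equation}
Here $\sigma_s(x)$ is the position at time $t$ of the line that is at $x$ at time $t+s$. The permutation $\sigma_s$ is independent of $\eta_t$, and $(\sigma_s(x_i))_{i\le k}$ has the law of $k$ dual particles started from $(x_i)_{i\le k}$. The semigroup of one dual particle is denoted by $P_s$.

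\subsection{The order parameter}
For a law $\mu$, sites $x\ne y$ and colours $a\ne b$, the \emph{fidelity correlator} is
\begin{equation}
F^{ab}_{xy}(\mu)=\sum_{\eta:\ \eta(x)=a,\ \eta(y)=b}\sqrt{\mu(\eta)\,\mu(\eta^{xy})}.
\end{equation}
It is the fidelity between the diagonal density matrix $\varrho=\sum_\eta\mu(\eta)|\eta\rangle\langle\eta|$ and $O\varrho O^\dagger$, where $O=e^x_{ba}e^y_{ab}$. The ordinary correlator $\operatorname{tr}(\varrho O)$ vanishes. Strong-to-weak symmetry breaking at time $t$ means positivity of
\begin{equation}
m_{ab}(t)=\liminf_{L\to\infty}L^{-2d}\sum_{x\ne y}F^{ab}_{xy}(\mu_t).
\end{equation}
We also use the distances
\begin{equation}
\Delta_{xy}(\mu)=\sum_\eta|\mu(\eta^{xy})-\mu(\eta)|,\qquad
\delta_{xy}(\mu)=\sum_\eta\Big(\sqrt{\mu(\eta^{xy})}-\sqrt{\mu(\eta)}\Big)^2 .
\end{equation}
As functions of $\mu$, these are convex and $F^{ab}_{xy}$ is concave. Moreover
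\begin{equation}\label{compare}
\Delta_{xy}\le2\sqrt{\delta_{xy}},\qquad \big|F^{ab}_{xy}(\mu)-\mu(\eta(x)=a,\eta(y)=b)\big|\le\Delta_{xy}(\mu).
\end{equation}
Let $e_1,\dots,e_k$ be a self-avoiding path from $x$ to $y$. The transposition of $x$ and $y$ is a product of the exchanges at these edges, each used at most twice. Hence
\begin{equation}\label{path}
\delta_{xy}\le4k\sum_{i=1}^k\delta_{e_i}.
\end{equation}

\section{Duality}\label{s:dual}

\subsection{A duality inequality for the fidelity}
\begin{theorem}[Duality inequality]\label{t:dual}
Let $(X_s,Y_s)$ be two dual particles started from $(x,y)$. Then
\begin{equation}
F^{ab}_{xy}(\mu_{t+s})\ge\E\,F^{ab}_{X_sY_s}(\mu_t),\qquad \Delta_{xy}(\mu_{t+s})\le\E\,\Delta_{X_sY_s}(\mu_t).
\end{equation}
In particular $m_{ab}(t)$ is non-decreasing and $\max_{x,y}\Delta_{xy}(\mu_t)$ is non-increasing in $t$.
\end{theorem}
\textbf{Proof of Theorem~\ref{t:dual}:} Let $\mu^\sigma$ be the law of $\eta_t\circ\sigma$ for a fixed permutation $\sigma$. Then $F^{ab}_{xy}(\mu^\sigma)=F^{ab}_{\sigma(x)\sigma(y)}(\mu_t)$, and likewise for $\Delta$. By \eqref{pathdual}, $\mu_{t+s}=\E\,\mu^{\sigma_s}$. Jensen's inequality gives both bounds. The monotonicity of $m_{ab}$ follows because the uniform measure on pairs of distinct sites is invariant for the dual particles.\fin

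We can therefore define the critical time $t_c^{ab}=\inf\{t:m_{ab}(t)>0\}$, and there is order at every $t>t_c^{ab}$. A related stability property under symmetric local channels appears in \cite{Lessa}.

\subsection{Linear statistics}
For $f:\TT\to\mathbb R$ let $\cE(f)=\sum_e(\nabla_ef)^2$ and $X_f(\eta)=\sum_vf(v)\one\{\eta(v)=a\}$.

\begin{lemma}\label{l:lin}
Under $\mu_t$ the following hold.
\begin{enumerate}
\item If $f$ is the indicator of a cube $Q$ whose side is a multiple of $p$, then $\E X_f=\rho_a|Q|$.
\item $\Var X_f\le\min\{\frac12\sum_vf(v)^2,\ t\,\cE(f)\}$.
\item If $|\nabla_ef|\le1$ for all $e$, then $\E\,e^{X_f-\E X_f}\le e^{t\cE(f)}$.
\end{enumerate}
\end{lemma}
\textbf{Proof of Lemma~\ref{l:lin}:} By duality the mean density profile is $P_t\one\{\eta_0=a\}$. It is periodic with average $\rho_a$, which gives the first claim. Duality also shows that $M_s=X_{P_{t-s}f}(\eta_s)$ is a martingale. When $e$ rings, it jumps by at most $|\nabla_eP_{t-s}f|$. Thus $\Var X_f\le\int_0^t\cE(P_sf)\,ds$. We have $\cE(P_sf)=-\frac12\frac{d}{ds}\sum_v(P_sf)(v)^2$. Also, $P_s$ commutes with lattice gradients and contracts $\ell^2$ and $\ell^\infty$. This gives the second claim. The third follows from the exponential martingale of $M$ and the bound $e^u-1-u\le u^2$ for $|u|\le1$.\fin

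\subsection{Absence of order}
\begin{theorem}[Short times and low dimensions]\label{t:none}
Let $r\ge1$ be the sup-norm distance between $x$ and $y$ in $\TT$. Uniformly in $L$,
\begin{equation}
F^{ab}_{xy}(\mu_t)\le
\begin{cases}
3\cdot2^{-r/2}&\text{if }t\le(8d)^{-2},\\
e^{-cr/(1+t)}&\text{if }d=1,\\
(1+r)^{-c/(1+t)}&\text{if }d=2.
\end{cases}
\end{equation}
Hence $t_c^{ab}>0$ in every dimension, and $t_c^{ab}=\infty$ for $d\le2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:none}}
\paragraph{Short times.} We use a Peierls argument for minimal-weight decoding, as in \cite{DKLP}. For $k:\TT\to\Z$ with zero sum, let $\|k\|_*$ be the least value of $\sum_e|J_e|$ over integer flows $J$ with net inflow $k$. Put $k_\eta=\one\{\eta=a\}-\one\{\eta_0=a\}$ and
\[
G_{xy}=\{\eta:\ \|k_\eta+\one_y-\one_x\|_*\le\|k_\eta\|_*\}.
\]
If $\eta(x)=a$ and $\eta(y)=b$, then $\eta\in G_{xy}$ or $\eta^{xy}\in G_{yx}$. By Cauchy--Schwarz, $F^{ab}_{xy}\le\mu_t(G_{xy})^{1/2}+\mu_t(G_{yx})^{1/2}$.

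Suppose that $\eta_t\in G_{xy}$. Let $J$ be the actual net flow of colour $a$ during $[0,t]$, and let $J'$ be optimal for $k_{\eta_t}+\one_y-\one_x$. There is a self-avoiding path $\gamma$ from $x$ to $y$ along which $J'-J\ge1$. Subtracting the unit flow along $\gamma$ from $J'$ gives a flow with inflow $k_{\eta_t}$. By the definition of $G_{xy}$, this operation cannot decrease the cost. It lowers the cost by one on each edge of $\gamma$ that has not rung, and raises it by at most one on the others. So at least half of the edges of $\gamma$ have rung. Therefore
\[
\mu_t(G_{xy})\le\sum_{n\ge r}(2d)^n2^nt^{n/2}\le2\cdot2^{-r},
\]
which proves the first bound.

\paragraph{Low dimensions.} This is a version of the McBryan--Spencer bound \cite{MS}. For the configurations that contribute to $F^{ab}_{xy}$ we have $X_f(\eta)-X_f(\eta^{xy})=f(x)-f(y)$. Cauchy--Schwarz and Lemma~\ref{l:lin} give, when $|\nabla f|\le1$,
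\[
F^{ab}_{xy}\le e^{(f(x)-f(y))/2}\big(\E e^{X_f}\,\E e^{-X_f}\big)^{1/2}\le e^{(f(x)-f(y))/2+t\cE(f)}.
\]
For $d=1$ take $f(v)=\alpha\min(|v-x|,r)$, so that $\cE(f)\le2\alpha^2r$. For $d=2$ take $f(v)=\alpha\log(1+\min(|v-x|_\infty,r))$, so that $\cE(f)\le C\alpha^2\log(1+r)$. In both cases choose $\alpha$ to be a small multiple of $1/(1+t)$.\fin

\section{Long-range order in three and more dimensions}\label{s:order}

\subsection{Strategy}
Up to time $T$, information travels a distance at most $R\asymp T$. We first show that an exchange over distance $R$ is almost undetectable, even for an observer who also knows all clocks outside a box of size comparable to $R$. The exchange can therefore be realized by an operator that acts only on the clocks in that box.

Composing such operators along one long path accumulates an error proportional to its length. We instead divide the product by its mean and average over many paths. The variance of the average is governed by the overlap of two independent paths, which is bounded for $d\ge3$. This use of random paths goes back to \cite{BPP}. It appears in \cite{PS} and in the work on synchronization and on the Nishimori line \cite{AMMSS,GS}. Here the factors along the path are dependent and do not commute, and we control them by a cluster expansion.

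\subsection{Exchangeability at all distances}
\begin{theorem}[Long-range order]\label{t:main}
Let $d\ge3$. For every $\varepsilon>0$ there are $T$ and $L_0$ such that
\begin{equation}\label{main}
\max_{x,y\in\TT}\Delta_{xy}(\mu_t)\le\varepsilon\qquad\text{for all }t\ge T,\ L\ge L_0 .
\end{equation}
Consequently, for all colours $a\ne b$,
\begin{equation}
0<t_c^{ab}<\infty\qquad\text{and}\qquad\lim_{t\to\infty}m_{ab}(t)=\rho_a\rho_b .
\end{equation}
\end{theorem}
The second statement follows from the first. Any pair of sites is mapped to any other by two transpositions. So $\mu_t(\eta(x)=a,\eta(y)=b)$ is within $2\varepsilon$ of its average over pairs, which is $\rho_a\rho_bL^d/(L^d-1)$. Now apply \eqref{compare} and Theorem~\ref{t:none}.

\subsection{Proof of Theorem~\ref{t:main}}
The proof of \eqref{main} has five steps.
\begin{itemize}
\item In Section~\ref{ss:entropy} we bound the entropy production, conditionally on distant clocks.
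\item In Section~\ref{ss:ladder} we define ladder maps in windows of side $w$.
\item In Section~\ref{ss:local} we lift pairs of ladder maps to local operators on the clocks.
\item In Section~\ref{ss:paths} we compose these operators along random paths.
\item In Section~\ref{ss:end} we return to transpositions.
\end{itemize}
The parameters are chosen large in the order $w$, $T$, $L$. We write $o(1)$ for a quantity that vanishes as $T\to\infty$ with $w$ fixed, uniformly in the sites and in $L\ge L_0(T)$. We set $\Lambda_r=[-r,r]^d$ and $R=5^{12}\lceil4deT\rceil$.

\subsubsection{Entropy production given the outer clocks}\label{ss:entropy}
For a set $B$ of sites, let $\mu_s^B$ be the conditional law of $\eta_s$ given the clocks of all edges not contained in $B$. By convexity, $\E\,\delta_{xy}(\mu_s^B)$ is non-increasing in $B$. Also $\mu^\TT_s=\mu_s$.

\begin{proposition}\label{p:entropy}
For $T$ large and $L\ge L_0(T)$ there is $s\in[T/2,T]$ such that, for all neighbours $x,y$,
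\begin{equation}
\E\,\delta_{xy}\big(\mu_s^{x+\Lambda_R}\big)\le T^{-21/10}.
\end{equation}
\end{proposition}
\textbf{Proof of Proposition~\ref{p:entropy}:} We localize the entropy method, in the spirit of \cite{Fritz}. Let $H$ denote relative entropy, and put
\[
g_\mu(B)=H(\mu|\pi)-H(\mu|_{B^c}\,|\,\pi|_{B^c}).
\]
This is the average relative entropy of the colours in $B$ given all other colours. It is non-negative and increasing in $B$. It is subadditive over disjoint sets, because $\pi$ is a product measure and conditioning reduces Shannon entropy.

\emph{A static bound.} Let $Q$ be a cube whose side $\ell\ge2$ is a multiple of $p$. We claim that, for all $B$ and $u$,
\begin{equation}\label{static}
\E\,g_{\mu_u^B}(Q)\le C\ell^2\log\ell\sum_{e\subset Q}\E\,\delta_e(\mu_u^B)+C\log\ell .
\end{equation}
Let $n=(n_A)$ be the vector of colour counts in $Q$. By the chain rule, $g(Q)$ is the sum of the contribution of $n$ and the contribution of the arrangement given $n$.

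For the arrangement we use the logarithmic Sobolev inequality for random transpositions \cite{DSC,LY}. Any law $\lambda$ on the arrangements with given counts satisfies
\[
H(\lambda\,|\,\text{uniform})\le C\,\frac{\log|Q|}{|Q|}\sum_{x,y\in Q}\delta_{xy}(\lambda).
\]
Join each pair by changing one coordinate at a time. The paths have length at most $d\ell$, and each edge lies on at most $\ell^{d+1}$ of them. By \eqref{path}, the right-hand side is at most $C\ell^2\log\ell\sum_{e\subset Q}\delta_e(\lambda)$. Averaging over $n$ and over the colours outside $Q$ gives the first term of \eqref{static}.

The contribution of $n$ is at most the mean of $-\log\pi(n)$. The standard lower bound on multinomial probabilities gives
\[
-\log\pi(n)\le N\log(|Q|+1)+\sum_A\frac{(n_A-\rho_A|Q|)^2}{\rho_A|Q|}.
\]
After averaging over the outer clocks, this mean is taken under $\mu_u$. By Lemma~\ref{l:lin} it is at most $C\log\ell$. This proves \eqref{static}.

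\emph{A dynamic bound.} Let $4deT\le r\le R/5$ and $\tau=T/24$. We claim that
\begin{equation}\label{dynamic}
\int_u^{u+\tau}\sum_{e\subset\Lambda_r}\E\,\delta_e(\mu_s^{\Lambda_{4r}})\,ds\le\E\,g_{\mu_u^{\Lambda_{4r}}}(\Lambda_{2r})+CTr^{2d}2^{-r}.
\end{equation}
Reveal the clocks of the edges not contained in $\Lambda_{4r}$ at all times. Reveal also the clocks of the edges not contained in $\Lambda_r$ during $(u,u+\tau]$. Let $\tilde\mu_s$ be the resulting conditional law, so that $\tilde\mu_u=\mu_u^{\Lambda_{4r}}$. A revealed ring permutes the sites and preserves $H(\tilde\mu_s|\pi)$. Between such rings, $\tilde\mu_s$ evolves by stirring in $\Lambda_r$. The inequality $(\alpha-\alpha')\log(\alpha/\alpha')\ge4(\sqrt\alpha-\sqrt{\alpha'})^2$ then gives
\[
\int_u^{u+\tau}\sum_{e\subset\Lambda_r}\delta_e(\tilde\mu_s)\,ds\le H(\tilde\mu_u|\pi)-H(\tilde\mu_{u+\tau}|\pi).
\]
Consider the event that no line lying outside $\Lambda_{2r}$ at time $u$ reaches $\Lambda_r$ by time $u+\tau$. It is determined by the revealed clocks. By \eqref{cone}, it fails with probability at most $Cr^d2^{-r}$. On this event, a marginal of $\tilde\mu_{u+\tau}$ is a relabelled copy of $\tilde\mu_u|_{\Lambda_{2r}^c}$. The entropy difference is then at most $g_{\tilde\mu_u}(\Lambda_{2r})$. Off the event we use $\delta_e\le2$. Finally, $\E\,\delta_e(\mu_s^{\Lambda_{4r}})\le\E\,\delta_e(\tilde\mu_s)$ by convexity. This proves \eqref{dynamic}.

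\emph{Iteration.} Let $D(r,s)$ be the maximum of $\E\,\delta_{xy}(\mu_s^{x+\Lambda_r})$ over neighbours $x,y$. By periodicity, the maximum is attained by at least $cr^d$ edges in $\Lambda_r$. Since $\Lambda_{4r}\subset x+\Lambda_{5r}$ for $x\in\Lambda_r$, the integrand in \eqref{dynamic} is at least $cr^dD(5r,s)$.

Cover $\Lambda_{2r}$ by disjoint cubes of side $\ell\asymp T^{2/5}$ contained in $\Lambda_{3r}$. For their edges, $\E\,\delta_e(\mu_u^{\Lambda_{4r}})\le D(r,u)$. Subadditivity and \eqref{static} bound the right-hand side of \eqref{dynamic} by
\[
Cr^d\big(\ell^2\log\ell\;D(r,u)+\ell^{-d}\log\ell\big).
\]
As $d\ge3$, there is therefore $u'\in[u,u+\tau]$ with
\[
D(5r,u')\le CT^{-1/5}\log T\;D(r,u)+CT^{-11/5}\log T .
\]
Start from $r=\lceil4deT\rceil$, $u=T/2$ and $D\le2$, and apply this twelve times.\fin

From now on $s$ is the time given by Proposition~\ref{p:entropy}. Suppose that $B$ contains $v+\Lambda_R$ for every $v$ on some shortest path from $x$ to $y$. Then \eqref{path} gives
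\begin{equation}\label{near}
\E\,\delta_{xy}(\mu_s^B)\le4|x-y|_1^2\,T^{-21/10}.
\end{equation}
This is $o(1)$ when $|x-y|\le CR$.

Let $W=[0,w)^d$. The sets $z+W$ are called \emph{windows}. We have
\begin{equation}\label{window}
\big\|\mu_s|_{z+W}-\pi|_{z+W}\big\|_{\rm TV}=o(1).
\end{equation}
To see this, place the window in a cube $Q$ whose side is a multiple of $p$ of order $T^{2/5}$. At most $|W|$ transpositions in $Q$ map the window to any given list of distinct sites of $Q$. By \eqref{near} with $B=\TT$, the colours in the window are within $o(1)$ of a sample without replacement from $Q$. The colour frequencies in $Q$ converge to $\rho$ by Lemma~\ref{l:lin}, and \eqref{window} follows.

\subsubsection{Ladder maps}\label{ss:ladder}
Fix colours $a\ne b$. We first add marks, in order to balance their densities. Put $q_a=\rho_b$, $q_b=\rho_a$, and $q_A=0$ for the other colours. Attach independent uniform variables $\omega_v\in[0,1]$ to the sites, and call $v$ \emph{marked} if $\omega_v<q_{\eta_s(v)}$. Let $Y$ be the configuration $\eta_s$ together with its marks.

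For any law $\mu$, we write $\hat\mu$ for the law of the marked configuration. Transpositions act on colours and marks together. Marking commutes with them and is undone by forgetting the marks. Hence $\mu$ and $\hat\mu$ have the same values of $\delta_{xy}$ and $\Delta_{xy}$. Under $\hat\pi$, given the set of marked sites, their colours are independent and uniform on $\{a,b\}$.

The words in $\{a,b\}^k$ can be partitioned into $\binom{k}{\lfloor k/2\rfloor}$ strings, such that each word in a string is obtained from the previous one by turning one $b$ into $a$ \cite{BTK}. This symmetric chain decomposition is the combinatorial form of the action of $E_{ab}$ on $(\mathbb C^2)^{\otimes k}$, with one string for each irreducible component.

The marked sites of the window $z+W$, read in lexicographic order, spell a word. Let $S_z^+$ replace this word by the next one in its string, and $S_z^-$ by the previous one. These maps are undefined at the respective ends of a string, and they are mutually inverse. They do not change the marks. Set
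\[
\beta=\E_{\hat\pi}\big[(1+\text{number of marked sites in }W)^{-1/2}\big].
\]
Then $\beta\to0$ as $w\to\infty$. Since $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(1+k)^{-1/2}$, \eqref{window} gives
\begin{equation}\label{ends}
\hat\pi(S_z^\pm\text{ is undefined})\le\beta,\qquad \hat\mu_s(S_z^\pm\text{ is undefined})\le\beta+o(1).
\end{equation}
For disjoint windows define the injective partial map
\begin{equation}
\Theta_{z,z'}=S_z^+S_{z'}^- .
\end{equation}
Where it is defined, it exchanges a marked $b$ in the first window with a marked $a$ in the second. If the windows at $z_0,\dots,z_m$ are disjoint, the intermediate factors cancel:
\begin{equation}\label{telescope}
\text{the composition of the maps $\Theta_{z_n,z_{n+1}}$, in any order, is a restriction of $\Theta_{z_0,z_m}$.}
\end{equation}

\subsubsection{Local operators}\label{ss:local}
Let $\mathcal H$ be the real $L^2$ space of the clocks on $[0,s]$ and the variables $\omega_v$. The underlying probability space is a product over edges and sites. We write $\one$ for the constant function. Say that an operator $U$ on $\mathcal H$ \emph{lifts} a partial map $\Theta$ if, for every $\varphi$ supported in $\{Y=\zeta\}$, the function $U\varphi$ is supported in $\{Y=\Theta\zeta\}$ when $\zeta\in\dom\Theta$, and is zero otherwise. A product of lifts is a lift of the composition.

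\begin{proposition}\label{p:local}
Let $R/2\le|z-z'|\le16R$, in Euclidean distance. There is a contraction $U_{z,z'}$ on $\mathcal H$ that lifts $\Theta_{z,z'}$, acts only on the variables in $z+\Lambda_{20R}$, and satisfies
\begin{equation}
\|U_{z,z'}\one-\one\|^2\le4\beta+o(1),\qquad\|U_{z,z'}^\dagger\one-\one\|^2\le4\beta+o(1).
\end{equation}
\end{proposition}
\textbf{Proof of Proposition~\ref{p:local}:} Let $B$, $B'$, $B''$ be the boxes of radii $18R$, $19R$, $20R$ around $z$. The \emph{inner} variables are the clocks of the edges contained in $B$ and the variables $\omega_v$ with $v\in B'$. All other variables are \emph{outer}.

Consider the chains during $[0,s]$ that use only outer edges contained in $B''$. Let $G$ be the event that none of them joins $B$ to the complement of $B'$, or $B'$ to the boundary of $B''$, in either direction. By \eqref{cone}, $\PP(G^c)=o(1)$. Follow the lines backwards from time $s$. On $G$, whatever the inner variables are,
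\begin{itemize}
\item $Y'=Y|_{B'}$ is a function of the variables in $B''$;
\item $Y|_{(B')^c}$ does not depend on the inner variables.
\end{itemize}
Both windows lie in $B'$, so $\Theta=\Theta_{z,z'}$ acts on $Y'$.

Fix outer variables in $G$, and let $\lambda$ be the conditional law of $Y'$. The functions $\varphi_\zeta=\one\{Y'=\zeta\}/\sqrt{\lambda(\zeta)}$ of the inner variables are orthonormal. We set $\varphi_\zeta=0$ when $\lambda(\zeta)=0$. On this fibre define
\[
U=\sum_{\zeta\in\dom\Theta}|\varphi_{\Theta\zeta}\rangle\langle\varphi_\zeta| ,
\]
and put $U=0$ on the fibres outside $G$. This is the classical case of Uhlmann's construction \cite{Uhl}. The operator $U$ is a contraction because $\Theta$ is injective. The two properties above show that it acts only on $B''$ and lifts $\Theta$.

On a fibre in $G$, Cauchy--Schwarz gives
\begin{align*}
\langle\one,U\one\rangle_{\rm fibre}&=\sum_{\zeta\in\dom\Theta}\sqrt{\lambda(\zeta)\lambda(\Theta\zeta)}\\
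&\ge\lambda(\dom\Theta)-\Big(\sum_{x\in z+W,\ y\in z'+W}\delta_{xy}(\lambda)\Big)^{1/2}.
\end{align*}
Here we used that $\Theta$ acts on each $\zeta$ as one of the transpositions in the last sum. On $G$, the law $\widehat{\mu_s^B}$ is the product of $\lambda$ and a law on the complement of $B'$. Thus $\delta_{xy}(\lambda)=\delta_{xy}(\mu_s^B)$. Averaging over the fibres and using \eqref{near} and \eqref{ends}, we get $\langle\one,U\one\rangle\ge1-2\beta-o(1)$. For a contraction, both squared norms in the statement are at most $2-2\langle\one,U\one\rangle$.\fin

\subsubsection{Composition along random paths}\label{ss:paths}
We need two lemmas, which are proved in the appendices.

\begin{lemma}[Products of local contractions]\label{l:cluster}
For every integer $K\ge1$ and $\theta\in(0,\frac12]$ there is $\varepsilon_0>0$ with the following property. Let $X_1,\dots,X_n$ be contractions on the real $L^2$ space of a product probability measure, with $\|X_i\one-\one\|\le\varepsilon_0$. Each $X_i$ acts on a specified set of coordinates, and two indices are called adjacent if their sets meet. Suppose that each index has at most $K$ neighbours, and that the list splits into at most $K$ consecutive layers, none containing adjacent indices. Put $Z(I)=\langle\one,\prod_{i\in I}X_i\,\one\rangle$, with the factors in the order of the list. Then $Z(I)>0$ for all $I$, and
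\begin{equation}\label{removal}
\Big|\frac{Z(I)}{Z(I\setminus\{i\})}-1\Big|\le\theta\qquad\text{for all }i\in I .
\end{equation}
\end{lemma}

\begin{lemma}[Random paths]\label{l:paths}
For every $m\ge1$ there is a random sequence $V(0),\dots,V(m)$ in $\mathbb R^2$ with
\[
V(0)=V(m)=0,\qquad|V(n+1)-V(n)|\le13,\qquad|V(n)|\le Cm^{3/4},
\]
and with the following property. Let $V'$ be an independent copy, let $J\ge1$, and put $\mathcal N=\#\{n:|V(n)-V'(n)|\le J\}$. Then $\E\,e^{\theta\mathcal N}\le1+C_J\theta$ for $0\le\theta\le c_J$, where $c_J,C_J>0$ depend only on $J$.
\end{lemma}

\begin{proposition}\label{p:far}
Let $\varepsilon_1>0$. If $w$, then $T$, then $L$ are large enough, then for all $x,y$ at distance at least $R$,
\begin{equation}
\sum_{\zeta\in\dom\Theta_{x,y}}\big|\hat\mu_s(\Theta_{x,y}\zeta)-\hat\mu_s(\zeta)\big|\le\varepsilon_1 .
\end{equation}
\end{proposition}
\textbf{Proof of Proposition~\ref{p:far}:} Lift $x,y$ to $\Z^d$ with $|x-y|_\infty\le L/2$, and put $m=\lfloor|x-y|/R\rfloor$. Since $d\ge3$, we can identify $\mathbb R^2$ with a plane orthogonal to $y-x$. Let $z_n$ be a lattice point nearest to
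\[
x+\frac nm(y-x)+RV(n),\qquad0\le n\le m .
\]
This defines a random path $\gamma=(z_n)$ from $x$ to $y$. Its steps have length between $R/2$ and $16R$, and its windows are disjoint. For large $L$, all possible paths and their $20R$-neighbourhoods lie in a box of side less than $L$. So nothing wraps around the torus.

The boxes $z_n+\Lambda_{20R}$ and $z_{n'}+\Lambda_{20R}$ can meet only if $|n-n'|<K_0$, where $K_0$ depends only on $d$. Let $U_\gamma$ be the product of the operators $U_{z_n,z_{n+1}}$, grouped into layers according to $n$ modulo $K_0$. By \eqref{telescope}, $U_\gamma$ lifts $\Theta=\Theta_{x,y}$.

Let $\gamma'$ be a second path, built from $V'$. If the $n$th box of $\gamma$ meets the $n'$th box of $\gamma'$, then again $|n-n'|<K_0$. Moreover $|V(n)-V'(n)|\le J$, for a constant $J=J(d)$. The factors of $U_{\gamma'}^\dagger U_\gamma$ therefore satisfy the geometric assumptions of Lemma~\ref{l:cluster} with $K=4K_0$. Fix a small $\theta>0$. By Proposition~\ref{p:local}, they also satisfy the norm assumption once $w$ and $T$ are large. In particular $Z_\gamma=\langle\one,U_\gamma\one\rangle$ is positive.

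At most $\mathcal N$ factors of $U_\gamma$ are adjacent to a factor of $U_{\gamma'}^\dagger$. Remove them one at a time, using \eqref{removal}. The remaining expectation factorizes between the two paths. Then put the removed factors back into the expectation for $\gamma$ alone. This gives
\[
\langle U_{\gamma'}\one,U_\gamma\one\rangle\le\Big(\frac{1+\theta}{1-\theta}\Big)^{\mathcal N}Z_\gamma Z_{\gamma'} .
\]
The same argument applies to $U_{\gamma'}U_\gamma^\dagger$. Now average over the path:
\[
\mathcal A=\E_\gamma\big[U_\gamma/Z_\gamma\big].
\]
This operator lifts $\Theta$ and satisfies $\langle\one,\mathcal A\one\rangle=1$. By Lemma~\ref{l:paths},
\begin{equation}\label{var}
\|\mathcal A\one-\one\|^2=\|\mathcal A\one\|^2-1\le C\theta,\qquad\|\mathcal A^\dagger\one-\one\|^2\le C\theta .
\end{equation}
Write $\one_\zeta=\one\{Y=\zeta\}$. Since $\mathcal A$ lifts an injective map, for $\zeta\in\dom\Theta$ we have
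\[
\langle\one_{\Theta\zeta},\mathcal A\one\rangle=\langle\one_{\Theta\zeta},\mathcal A\one_\zeta\rangle=\langle\mathcal A^\dagger\one,\one_\zeta\rangle .
\]
It follows that
\[
\hat\mu_s(\Theta\zeta)-\hat\mu_s(\zeta)=\langle\one_{\Theta\zeta},\one-\mathcal A\one\rangle-\langle\one_\zeta,\one-\mathcal A^\dagger\one\rangle .
\]
Sum the absolute values over $\zeta$. By \eqref{var} the total is at most $2\sqrt{C\theta}$, and $\theta$ was arbitrary.\fin

\subsubsection{From ladder maps to transpositions}\label{ss:end}
If $|x-y|<R$, then $\Delta_{xy}(\mu_s)=o(1)$ by \eqref{near} and \eqref{compare}. Suppose that $|x-y|\ge R$, and write $\Theta=\Theta_{x,y}$. Let $E$ be the set of marked configurations in which $x$ and $y$ are both marked and have colours $b$ and $a$, respectively. Summing over the other marks gives
\begin{equation}\label{unmark}
\rho_a\rho_b\sum_{\eta(x)=b,\ \eta(y)=a}|\mu_s(\eta^{xy})-\mu_s(\eta)|=\sum_{\zeta\in E}|\hat\mu_s(\zeta^{xy})-\hat\mu_s(\zeta)| .
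\end{equation}

Let $\zeta\in E\cap\dom\Theta$, and let $x'\in x+W$ and $y'\in y+W$ be the sites changed by $\Theta$. Then $\zeta^{xy}$ is obtained from $\Theta\zeta$ by exchanging $x$ with $x'$ and $y$ with $y'$. Since $\Theta$ is injective, Proposition~\ref{p:far} and \eqref{near} bound the contribution of these $\zeta$ to \eqref{unmark} by
\[
\varepsilon_1+\sum_{x'\in x+W,\ y'\in y+W}\big(\Delta_{xx'}(\mu_s)+\Delta_{yy'}(\mu_s)\big)=\varepsilon_1+o(1).
\]

For $\zeta\in E\setminus\dom\Theta$ we bound the two terms separately. The sum of $\hat\mu_s(\zeta)$ is at most $2\beta+o(1)$ by \eqref{ends}. For $\xi=\zeta^{xy}$, either changing the colour at $x$ back to $b$ makes $S_x^+$ undefined, or changing the colour at $y$ back to $a$ makes $S_y^-$ undefined. Each of these events concerns one window. Each has $\hat\pi$-probability at most $\beta$, because switching a marked site between $a$ and $b$ preserves $\hat\pi$. By \eqref{window}, the sum of $\hat\mu_s(\zeta^{xy})$ is also at most $2\beta+o(1)$.

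Thus \eqref{unmark} is at most $\varepsilon_1+4\beta+o(1)$. Sum over the finitely many pairs $a\ne b$, and choose $\varepsilon_1$ small and then $w$, $T$, $L$ large. We obtain $\max_{x,y}\Delta_{xy}(\mu_s)\le\varepsilon$. Since $s\le T$, Theorem~\ref{t:dual} extends the bound to all $t\ge T$.\fin

\section{Extensions beyond the torus}\label{s:ext}

\subsection{Number rigidity}
Consider the process on $\Z^d$, started from the same periodic configuration. By \eqref{cone}, its law at time $t$ is the local limit of the laws on the tori. Following \cite{GP}, colour $a$ is \emph{number rigid} at time $t$ if, for every finite set $\Lambda$, the number of sites of colour $a$ in $\Lambda$ is almost surely determined by the configuration outside $\Lambda$.

\begin{corollary}[Loss of rigidity]\label{c:rigid}
For $d\le2$, every colour is number rigid at every time. For $d\ge3$ and $t>\min_{b\ne a}t_c^{ab}$, colour $a$ is not number rigid.
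\end{corollary}
\textbf{Proof of Corollary~\ref{c:rigid}:} For $d\le2$ we use the argument of \cite{GP}. By recurrence there are finitely supported functions $f$, equal to one on $\Lambda$, with $\cE(f)$ arbitrarily small. The number in question is $X_f-X_{f\one_{\Lambda^c}}$, and $\Var X_f\le t\cE(f)$ by Lemma~\ref{l:lin}. So it is an $L^2$ limit of functions of the configuration outside $\Lambda$.

Conversely, suppose that colour $a$ is rigid at time $t$, and let $\varepsilon>0$. Then $\one\{\eta_t(x)=a\}$ can be guessed from the colours in $(x+\Lambda_r)\setminus\{x\}$ with error probability less than $\varepsilon$. By periodicity, one radius $r$ works for all $x$. The same rule works on all large tori. Let $y\notin x+\Lambda_r$, $\eta(x)=a$ and $\eta(y)=b$. The rule gives the same answer for $\eta$ and $\eta^{xy}$, so it is wrong for one of them. Cauchy--Schwarz yields $F^{ab}_{xy}(\mu_t)\le2\sqrt\varepsilon$. Hence $m_{ab}(t)=0$ for every $b\ne a$.\fin

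\subsection{Remaining questions}
For $d=2$, Theorem~\ref{t:none} gives an algebraic upper bound, of the form expected in a Kosterlitz--Thouless phase. We have not proved a matching lower bound. The path argument needs two transverse directions and does not apply there. For $d\ge3$, we do not know whether the fidelity decays exponentially at all times below $t_c^{ab}$, or whether $t_c^{ab}$ depends on the pair of colours.

\appendix
\numberwithin{equation}{section}
\section{Proof of Lemma~\ref{l:cluster}}
We use the usual inductive treatment of polymer models \cite{Dob}. For a set $\Gamma$ of indices put
\[
\mathsf w(\Gamma)=\Big\langle\one,\prod_{i\in\Gamma}(X_i-1)\,\one\Big\rangle .
\]
Call $i\in\Gamma$ \emph{initial} if no neighbour of $i$ in $\Gamma$ stands to its right in the product. Initial indices are pairwise non-adjacent, and their factors can be commuted to the right end. Applied to $\one$, these factors give a product function of norm at most $\varepsilon_0^{\#\text{initial}}$.

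Starting from any index of $\Gamma$, pass repeatedly to a neighbour further to the right. Each step changes layer, so an initial index is reached in fewer than $K$ steps. Hence at least $|\Gamma|/\kappa$ indices are initial, where $\kappa=(K+1)^K$. For $\varepsilon_0\le1$ we obtain
\begin{equation}
|\mathsf w(\Gamma)|\le\big(2\varepsilon_0^{1/\kappa}\big)^{|\Gamma|}.
\end{equation}
Expand $Z(I)=\sum_{\Gamma\subset I}\mathsf w(\Gamma)$. The weight $\mathsf w$ factorizes over connected components. Separating the component of $i$ gives
\[
Z(I)=Z(I\setminus\{i\})+\sum_{\Gamma\subset I\text{ connected},\ i\in\Gamma}\mathsf w(\Gamma)\,Z(I\setminus\overline\Gamma),
\]
where $\overline\Gamma$ is $\Gamma$ together with its neighbours.

Assume the conclusion of the lemma for sets smaller than $I$. Removing one index then multiplies $Z$ by at most two, so
\[
0<Z(I\setminus\overline\Gamma)\le2^{(K+1)|\Gamma|}Z(I\setminus\{i\}).
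\]
There are at most $(eK)^k$ connected sets of size $k$ containing $i$. The left-hand side of \eqref{removal} is therefore at most
\[
\sum_{k\ge1}\big(eK\,2^{K+2}\varepsilon_0^{1/\kappa}\big)^k .
\]
This is at most $\theta$ when $\varepsilon_0$ is small, which closes the induction.\fin

\section{Proof of Lemma~\ref{l:paths}}
The construction is a pinned version of the multiscale paths of \cite{BPP,HM}. For integers $k\ge0$ and $j$, let $\psi_{k,j}(u)=(1-|2^{-k}u-j|)_+$. Set
\begin{equation}
V(n)=\sum_{k,j}2^{3k/4}\,\xi_{k,j}\,\psi_{k,j}(n),
\end{equation}
where the $\xi_{k,j}$ are independent and uniform on the unit disc. The sum runs over those $\psi_{k,j}$ whose support lies in $[0,m]$. Then $V(0)=V(m)=0$ and $|V(n)|\le Cm^{3/4}$. At each scale at most two terms vary on $[n,n+1]$, so the increments are at most $2\sum_{k\ge0}2^{-k/4}<13$.

Let $A_n$ be the event $|V(n)-V'(n)|\le J$. Take $0=n_0<n_1<\dots<n_r\le m/2$, and put $g=n_r-n_{r-1}$. If $g\ge2$, choose $k$ with $2^{k+1}\le g<2^{k+2}$, and $j$ with $\psi_{k,j}(n_r)\ge\frac12$. The support of $\psi_{k,j}$ lies in $(n_{r-1},2n_r)\subset[0,m]$. Thus $\xi_{k,j}$ occurs in the sum and does not affect $A_{n_1},\dots,A_{n_{r-1}}$. Given all other variables, the probability of $A_{n_r}$ is at most
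\[
\big(2J\,2^{-3k/4}\big)^2\le C_Jg^{-3/2}.
\]
The bound $C_Jg^{-3/2}$ is trivial for $g=1$. By induction on $r$,
\[
\PP(A_{n_1}\cap\dots\cap A_{n_r})\le\prod_{i=1}^rC_J(n_i-n_{i-1})^{-3/2}.
\]
Let $\mathcal N_1$ count the $n\in[1,m/2]$ for which $A_n$ occurs. Since $\sum_gg^{-3/2}<\infty$, we have $\E\binom{\mathcal N_1}{r}\le(C'_J)^r$. Hence $\E(1+u)^{\mathcal N_1}\le(1-C'_Ju)^{-1}$ for small $u\ge0$.

The same argument, read from $m$ backwards, applies to the count $\mathcal N_2$ over $(m/2,m-1]$. Finally $\mathcal N=2+\mathcal N_1+\mathcal N_2$, and Cauchy--Schwarz completes the proof.\fin

\end{document}
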